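\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{The number of colours needed to nicely colour\\ a face-to-face tiling of space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hadwiger--Nelson problem asks how many colours are needed if points at distance $1$ must get different colours. Its best known colourings in dimensions $2$ and $3$ are nice tilings: the tiles have diameter less than $1$, and tiles of one colour are more than $1$ apart. Thomassen proved that such a colouring of the plane needs $7$ colours. We prove that for face-to-face tilings of $3$-dimensional space, with curved tiles allowed and no periodicity assumed, the minimum is exactly $15$. This follows from a three-dimensional counterpart of the fact that a planar tiling has a tile with six neighbours: every normal face-to-face tiling of space has a tile with at least $14$ neighbours. The same proof shows that every triangulation of a closed aspherical $3$-manifold has a vertex of degree at least $14$. The number $14$ is sharp in both statements.
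\end{abstract}

\section{Introduction}

\subsection{Colourings of the plane and of space}

Let $\chi(\R^n)$ be the least number of colours in a colouring of $\R^n$ with no monochromatic pair at distance $1$. For the plane, Isbell's hexagonal colouring gives $\chi(\R^2)\le7$. The lower bound was raised to $5$ by de Grey (2018) \cite{dg} and to $6$ in a recent preprint of OpenAI \cite{o}.

For space, the best upper bound is $15$ (Coulson (2002) \cite{c}, Radoi\v{c}i\'c, T\'oth (2003) \cite{rt}). It comes from a tiling by truncated octahedra. Soifer \cite{so} conjectured that $15$ is the true value, but the known lower bounds are far smaller; see \cite{kkv} for recent work.

\subsection{Tilings}

Since the upper bounds come from tilings, it is natural to ask whether a better tiling exists.

\begin{definition}
A colouring of the tiles of a tiling is \emph{nice} if each tile has diameter less than $1$ and any two different tiles of one colour are at distance greater than $1$.
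\end{definition}

Thomassen (1999) \cite{t} introduced this notion for simply connected tiles on surfaces and showed that the plane needs $7$ colours. Voronov \cite{v} obtained the same bound for all colourings of the plane that avoid an interval of distances. \'Agoston \cite{a} proved that nice tilings of large $2$-spheres need $8$ colours, and deduced the lower bound $8$ for nice tilings of space. The theorem of \cite{cksv} on thin slices implies that $10$ colours are needed in $\R^3$ when an interval of distances is forbidden. Coulson \cite{c} showed that $15$ is optimal when the tiles are the Voronoi cells of a lattice and the colours are the cosets of a sublattice.

We work with the following class of tilings.

\begin{definition}
Take a locally finite regular cell decomposition of $\R^3$ or of a $3$-sphere. Thus every closed cell is a topological ball whose boundary is a union of cells. If any two closed cells are disjoint or intersect in a closed cell, we call the decomposition a \emph{face-to-face tiling} and its closed $3$-cells \emph{tiles}. Two different tiles are \emph{neighbours} if they have a common point. A tiling of $\R^3$ is \emph{normal} if the diameters of the tiles are bounded, and so is the number of tiles meeting a unit ball.
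\end{definition}

This includes all locally finite face-to-face tilings by convex polytopes, such as Voronoi and power diagrams. The tiles may also be curved or non-convex, and any number of them may share an edge or a vertex.

\subsection{Numbers of neighbours}

In a nice colouring, a tile and its neighbours all have different colours. In the plane, Euler's formula supplies a tile with six neighbours. In space, the truncated octahedra have $14$ neighbours each, but this number cannot be obtained by averaging: in the Weaire--Phelan foam the average is $13.5$. Lower bounds are known under further assumptions. Kusner \cite{ku} proved that the average number of faces is at least $13.39$ in periodic minimal foams with equal pressures. A computer enumeration by Delgado-Friedrichs and O'Keeffe \cite{do} shows that tile-transitive simple tilings need tiles with at least $14$ faces.

The dual question concerns vertex degrees in triangulations. K\"uhnel and Lassmann \cite{kl} triangulated the $3$-torus with $15$ vertices. The conjecture that fewer vertices do not suffice (see Lutz \cite{lu}) was proved very recently by Lee, Lim and Nevo \cite{lln}. For tilings we need a stronger, local statement: a single vertex must have $14$ neighbours, however many vertices there are.

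\section{The new results}

\begin{theorem}\label{thm:main}
The least number of colours in a nicely coloured face-to-face tiling of $\R^3$ is $15$. The lower bound also holds on every $3$-sphere of large enough radius.
\end{theorem}

\begin{theorem}\label{thm:neighbours}
Every normal face-to-face tiling of $\R^3$ has a tile with at least $14$ neighbours.
\end{theorem}

A connected manifold is \emph{aspherical} if its universal cover is contractible; flat and hyperbolic manifolds are examples. Triangulations are always simplicial complexes.

\begin{theorem}\label{thm:aspherical}
Every triangulation of a closed aspherical $3$-manifold has a vertex of degree at least $14$. In particular, it has at least $15$ vertices.
\end{theorem}

We first sketch the argument. It is modelled on the proof by Schoen and Yau \cite{sy} that the $3$-torus has no metric of positive scalar curvature. Having all degrees at most $13$ plays the role of positive curvature.

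We pass to a triangulation whose vertices are the tiles, and choose a separating vertex set $Z$ that is almost as small as possible. This is our minimal surface. As it resembles a large triangulated surface, its vertices have on average at least $6$ neighbours in $Z$.

Next we push $Z$ one step to one side, which cannot make it much smaller. The edges between $Z$ and the new separating set resemble a quadrangulation on at least $2|Z|$ vertices, so there are at least about $4|Z|$ of them. Doing this on both sides suggests an average degree of $4+6+4=14$ on $Z$.

The count fails at vertices with only one neighbour in the other layer. We repair it by letting the surface cross certain edges at a suitable price, and by sliding it past some vertices. After this, only vertices with six or more neighbours on one side cause a loss, and each loses at most $1$. If all degrees are at most $13$, then almost every vertex of $Z$ is of this kind, and this contradicts minimality.

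\subsection{From tilings to triangulations}

All chains are taken modulo $2$. A \emph{$2$-cycle} is a finite set of triangles that covers every edge an even number of times. For a possibly infinite set $\Omega$ of tetrahedra in a triangulated $3$-manifold, $\partial\Omega$ is the set of triangles lying in exactly one member of $\Omega$. We use the standard fact that in a triangulated $3$-manifold without boundary, vertex links are $2$-spheres and edge links are cycles.

The three theorems will be deduced from the following one, which is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:graph}
There is an absolute constant $s$ with the following property. Let $K$ triangulate a connected $3$-manifold without boundary, and let $m\ge s$ be an integer. Suppose that
\begin{enumerate}
\item[(i)] every $2$-cycle with at most $s$ triangles is the boundary of a set of at most $m$ tetrahedra;
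\item[(ii)] the vertices can be partitioned into $L_*,Z_*,U_*$ so that no edge joins $L_*$ to $U_*$, the set $Z_*$ is finite, and $\min(|L_*|,|U_*|)>s^2m|Z_*|$.
\end{enumerate}
Then $K$ has a vertex of degree at least $14$.
\end{theorem}

\begin{lemma}\label{lem:dual}
For any face-to-face tiling, the underlying space has a triangulation $K$ with one vertex in each tile, such that adjacent vertices belong to neighbouring tiles, and each simplex is covered by tiles that have a common point.
\end{lemma}

\begin{proof}
Form the dual cell decomposition from the barycentric subdivision. The dual $\tau^*$ of a cell $\tau$ has one vertex for each tile containing $\tau$, and it is covered by these tiles. If $\tau_1^*$ and $\tau_2^*$ meet, their intersection is the dual of the smallest cell containing $\tau_1\cup\tau_2$. So the dual decomposition is also face-to-face. By Steinitz's theorem, each of its $3$-cells is combinatorially a convex polytope.

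Order all vertices of the dual decomposition. Triangulate its cells by increasing dimension, each as the cone from its first vertex over those faces that do not contain this vertex. These triangulations agree on common faces. Since intersecting cells meet in a common face, together they form a simplicial complex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neighbours}]
After scaling, the tiles have diameter at most $1$, and each unit ball meets at most $N$ tiles for some $N$. Suppose that every tile has at most $13$ neighbours. In the triangulation $K$ of Lemma \ref{lem:dual}, all degrees are then at most $13$, each vertex lies in at most $22$ tetrahedra, and each simplex has diameter at most $2$.

A connected $2$-cycle with at most $s$ triangles lies in a closed ball of radius $2s$, and it bounds a finite set of tetrahedra. The complement of the ball is connected, unbounded and disjoint from the cycle, so these tetrahedra lie in the ball. Treating the components of a $2$-cycle separately, we get (i) with $m$ depending only on $s$ and $N$.

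Let $Z_*$ correspond to the tiles meeting a $2$-sphere of radius $R$, and $L_*$ and $U_*$ to the other tiles inside and outside it. Then $|Z_*|=O(NR^2)$. Comparing volumes, $L_*$ and $U_*$ have at least a positive constant times $R^3$ elements when $R$ is large. So (ii) holds for large $R$, which contradicts Theorem \ref{thm:graph}.
\end{proof}

The same proof works on a $3$-sphere whose radius is large in terms of $N$. There a connected $2$-cycle bounds two complementary sets of tetrahedra, and we take the one inside the ball. For (ii) we use a great $2$-sphere.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In a nice colouring with at most $14$ colours, a set of diameter $1$ meets at most $14$ tiles. Hence $N$ above is bounded by an absolute constant, and some tile has $14$ neighbours. These $15$ tiles are at pairwise distance less than $1$, a contradiction.

For the upper bound we recall Coulson's construction \cite{c}, since we need strict inequalities. Take $v_0,\dots,v_3\in\R^3$, indexed modulo $4$, with sum $0$ and
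\[
\Bigl|\sum x_iv_i\Bigr|^2=4\sum(x_i-x_{i+1})^2+5(x_0-x_2)^2+5(x_1-x_3)^2 .
\]
Let $P$ be the Voronoi cell of the lattice they generate. As $v_i\cdot v_j<0$ for $i\ne j$, the vertices of $P$ are the circumcentres of the tetrahedra $0,v_i,v_i+v_j,v_i+v_j+v_k$ with $i,j,k$ distinct \cite{cs}. Their circumspheres have squared diameter $22$ or $194/9$, so $P$ has diameter $\sqrt{22}$.

Give the cell centred at $\sum x_iv_i$ the colour $x_0+2x_1+4x_2+8x_3$ modulo $15$. The lattice points of colour $0$ are generated by the vectors $w_i=2v_i-v_{i+1}$, and
\[
\Bigl|\sum y_iw_i\Bigr|^2=36\sum(y_i-y_{i+1})^2+9(y_0-y_2)^2+9(y_1-y_3)^2 .
\]
Apart from $0$ and the $\pm w_i$, these points have squared length at least $90$, so their cells are at distance at least $\sqrt{90}-\sqrt{22}>\sqrt{22}$ from $P$. Moreover, $|v_i|^2=13$, $w_i\cdot v_i=30$, and $|x\cdot v_i|\le13/2$ on $P$. So the cell at $\pm w_i$ is at distance at least $17/\sqrt{13}>\sqrt{22}$ from $P$. After scaling, the colouring is nice.
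\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aspherical}]
We use two known facts about a closed aspherical $3$-manifold (see \cite{afw}; they rest on geometrization and on \cite{h,ag}). Its fundamental group is residually finite, and it has a finite cover with positive first Betti number. We can therefore pass to a finite cover that has positive first Betti number and in which every closed edge path of length at most $3s$ is contractible. Let $K$ be a connected infinite cyclic cover of this cover. Taking covers does not change the degrees.

A connected $2$-cycle of $K$ with at most $s$ triangles has at most $3s$ edges, so it lifts to the universal cover. It bounds a finite chain there, and hence also in $K$. Up to deck transformations there are only finitely many such cycles, so (i) holds for some $m$.

Choose an integer function $h$ on the vertices that increases by $1$ under a generator of the deck group. Along edges it changes by at most some $H$. The sets $\{h<0\}$, $\{0\le h\le H\}$ and $\{h>H\}$ satisfy (ii), since the middle one is finite and the other two are infinite. Now apply Theorem \ref{thm:graph}.
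\end{proof}

\subsection{The problem for triangulations}\label{sec:proof}

Suppose that $K$ satisfies (i) and (ii) and has all degrees at most $13$. We will reach a contradiction when $s$ is large enough.

\medskip
\noindent{\bf Notation and preliminaries}
\medskip

Let $s\ge100$ be an integer, and put $\eta=1/s$ and $\delta=\eta^2/m$. From now on the constants in the $O$-notation are absolute; in particular, they do not depend on $s$ or $m$. The \emph{valence} $q(e)\ge3$ of an edge $e$ is the length of its link in $K$.

\begin{definition}
A \emph{cut} is a partition $C=(L,Z,U)$ of the vertices of $K$ in which $Z$ is finite, and the edges between $L$ and $U$ form a finite matching and have valence at most $5$. These edges are the \emph{bridges} of $C$. A bridge has \emph{weight} $\frac12+\eta$ if its valence is $3$ or $4$, and $1-\eta$ if its valence is $5$. The \emph{area} $A(C)$ is $|Z|$ plus the total weight of the bridges.
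\end{definition}

The definition is symmetric in $L$ and $U$. As the bridges form a matching, the link of each bridge lies in $Z$. In particular, there are at most $13|Z|$ bridges, and $A(C)\le14|Z|$.

Call a vertex of $L\cup U$ \emph{free} if it is not an end of a bridge. For $z\in Z$, let $a(z)$, $b(z)$ and $d(z)$ be the numbers of its neighbours in $U$, $L$ and $Z$, respectively. Let $e(Z)$ be the number of edges inside $Z$, and let $\sigma$ be the sum of $q(e)-3$ over all bridges. The weights were chosen so that
\begin{equation}\label{eq:weights}
2A(C)\ge2|Z|+\sigma-O(\eta A(C)).
\end{equation}

Let $\dist(C,C')$ be the number of vertices that are in different classes in $C$ and $C'$. Starting from the cut $C_*=(L_*,Z_*,U_*)$, choose a cut $C_0$ minimizing $A(C)+\delta\dist(C,C_*)$, as in Ekeland's variational principle \cite{e}. The minimum exists because the finite values are non-negative integer multiples of $\delta/2$. Put $\alpha=A(C_0)$. By the triangle inequality,
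\begin{equation}\label{eq:min}
A(C)\ge\alpha-\delta\dist(C,C_0)\qquad\text{for every cut }C.
\end{equation}
We have $\alpha>0$. Indeed, as $K$ is connected, a cut $C$ of area $0$ has all vertices in $L$ or all in $U$. Then $\delta\dist(C,C_*)>|Z_*|=A(C_*)$ by (ii), so $C$ is not a minimizer.

Call a cut $C$ \emph{good} if $A(C)\le\alpha$ and $\dist(C,C_0)\le40\alpha$. For a good cut $C$, \eqref{eq:min} gives
\begin{equation}\label{eq:good}
A(C')\ge A(C)-O(\eta\alpha)\qquad\text{whenever }\dist(C,C')=O(m\alpha).
\end{equation}

Given a good cut $C$, let $K'$ be obtained from $K$ by subdividing each bridge at a new \emph{midpoint}, splitting each tetrahedron around the bridge in two. No tetrahedron contains two bridges. The neighbours of a midpoint are the two ends of its bridge and the vertices of the link of the bridge. Let $\widehat Z$ consist of $Z$ and the midpoints. Then $|\widehat Z|\le2\alpha$, the degrees in $K'$ are $O(1)$, and no edge of $K'$ joins $L$ to $U$.

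Give each midpoint the weight of its bridge, and every other vertex weight $1$. We will use the following observation.
\begin{itemize}
\item[$(\ast)$] Partition the vertices of $K'$ into three classes, with the middle class finite and no edge of $K'$ between the other two. Then the restriction to $K$ is a cut, and its area is at most the weight of the middle class.
\end{itemize}
Indeed, an edge of $K$ joining the first class to the third must be a bridge of $C$ whose midpoint is in the middle class.

\begin{lemma}\label{lem:prune}
Let $\Omega$ be a set of tetrahedra of $K'$ with $|\partial\Omega|=O(\alpha)$. Then there is a set $\Omega_0$ with $|\Omega\mathbin{\triangle}\Omega_0|=O(m\alpha)$ and $\partial\Omega_0\subseteq\partial\Omega$, such that every non-empty $2$-cycle contained in $\partial\Omega_0$ has more than $s/10$ triangles.
\end{lemma}

\begin{proof}
We first show that a $2$-cycle $\zeta$ of $K'$ with at most $s/10$ triangles bounds at most $3m$ tetrahedra. If $\zeta$ passes through a midpoint $x$, its triangles at $x$ form the cone over a $1$-cycle in the link of $x$. This link is a sphere with at most $10$ triangles, so the $1$-cycle bounds a set $D$ of at most $10$ triangles. Adding the boundary of the cone from $x$ over $D$ removes $x$ from $\zeta$ and introduces no other midpoint. After doing so at every midpoint, we have used at most $s$ tetrahedra and obtained a $2$-cycle of $K$ with at most $s$ triangles. By (i), this cycle bounds at most $2m$ tetrahedra of $K'$.

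As long as $\partial\Omega$ contains such a non-empty $\zeta$, add its filling to $\Omega$ modulo $2$. Each step deletes $\zeta$ from the boundary, so there are $O(\alpha)$ steps.
\end{proof}

Once $\Omega_0$ is chosen, call a vertex of $K'$ \emph{inner} if all its tetrahedra belong to $\Omega_0$, and \emph{outer} if none of them does. The remaining vertices are exactly the vertices of $\partial\Omega_0$. An inner and an outer vertex are never adjacent in $K'$.

\medskip
\noindent{\bf Edges inside the cut}
\medskip

A \emph{circuit} is a non-empty $2$-cycle that is minimal under inclusion.

\begin{theorem}[Fogelsanger \cite{f}; for a proof see also \cite{cjt}]\label{thm:fog}
The graph of a circuit is generically rigid in $\R^3$. That is, if its vertices are placed generically, its infinitesimal motions form a space of dimension $6$.
\end{theorem}

A motion of a union of $k$ circuits is determined by its restrictions to them, and each edge imposes one linear condition. So a union of $k$ circuits with $p$ vertices in total has at least $3p-6k$ edges.

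\begin{lemma}\label{lem:inside}
Every good cut satisfies $e(Z)\ge3|Z|-\sigma-O(\eta\alpha)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of tetrahedra of $K'$ with no vertex in $U$. The vertices of $\partial\Omega$ are outside $U$ and adjacent to $U$, so they lie in $\widehat Z$. Hence $|\partial\Omega|=O(\alpha)$, and we can take $\Omega_0$ from Lemma \ref{lem:prune}.

By $(\ast)$, the inner vertices, the vertices of $\partial\Omega_0$ and the outer vertices define a cut. It differs from $C$ only on $Z$ and on the vertices of $\Omega\mathbin{\triangle}\Omega_0$. By \eqref{eq:good}, the vertices of $\widehat Z$ missed by $\partial\Omega_0$ have total weight $O(\eta\alpha)$. All weights are at least $\frac12$, so there are $O(\eta\alpha)$ such vertices.

Partition $\partial\Omega_0$ into circuits. Each has more than $s/10$ triangles, so there are $O(\eta\alpha)$ of them. By Theorem \ref{thm:fog}, $\widehat Z$ spans at least $3|\widehat Z|-O(\eta\alpha)$ edges of $K'$. The number of these edges is $e(Z)$ plus the sum of the valences of the bridges, and the lemma follows.
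\end{proof}

\medskip
\noindent{\bf Edges leaving the cut}

\begin{lemma}\label{lem:planar}
Let a non-empty simple planar graph have $k$ vertices, all of positive even degree. Then its edges can be partitioned into cycles whose lengths $\ell_i$ satisfy $\sum(\ell_i-2)\le k-2$.
\end{lemma}

\begin{proof}
Suppose that the graph has $e$ edges and $f\ge e-k+2$ faces. Colour the faces with two colours so that each edge separates different colours. The boundaries of the faces of the more frequent colour partition the edges into at least $f/2$ non-empty subgraphs with even degrees. Splitting these into cycles gives $\sum(\ell_i-2)\le e-f\le k-2$.
\end{proof}

Let $p_U$ be the number of vertices $z\in Z$ with $a(z)\ge6$, and $p_L$ the number of those with $b(z)\ge6$.

\begin{lemma}\label{lem:leaving}
If a good cut has $a(z)\ge2$ for all $z\in Z$, then
\[
\sum_{z\in Z}a(z)+p_U\ge4|Z|+\sigma-O(\eta\alpha).
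\]
\end{lemma}

\begin{proof}
This time let $\Omega$ be the set of tetrahedra of $K'$ with at most one vertex in $U$. A triangle of $\partial\Omega$ has exactly one vertex in $U$, and it lies in a tetrahedron with two vertices in $U$. A midpoint has only one neighbour in $U$, so the triangle is $vzz'$ with $v\in U$ and $z,z'\in Z$. Thus $|\partial\Omega|=O(\alpha)$. Take $\Omega_0$ from Lemma \ref{lem:prune}, and let $Z_1\subseteq Z$ and $U_1\subseteq U$ be the vertices of $\partial\Omega_0$ in $Z$ and in $U$. The vertices of $L$ and the midpoints are all inner or outer.

\smallskip
\emph{Step 1: there are at least $2|Z_1|+2|U_1|-O(\eta\alpha)$ edges between $Z_1$ and $U_1$.}

For $v\in U_1$, let $\Gamma_v$ be the graph formed by the edges $zz'$ with $vzz'\in\partial\Omega_0$, and let $k_v$ be its number of vertices. This graph lies in the link of $v$, so it is planar. Since $\partial\Omega_0$ is a $2$-cycle, the degrees in $\Gamma_v$ are even, and each edge belongs to an even number of the graphs $\Gamma_v$.

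Split every $\Gamma_v$ into cycles by Lemma \ref{lem:planar}, regarding cycles that come from different vertices $v$ as different. Partition all these cycles into minimal non-empty families that cover each edge an even number of times. If we cone each cycle of a family from its own vertex $v$, we get a non-empty $2$-cycle in $\partial\Omega_0$. Different families give disjoint sets of triangles, so there are $O(\eta\alpha)$ families.

Consider a family of $f$ cycles of lengths $\ell_1,\dots,\ell_f$, whose union has $p$ vertices and $e$ edges. By minimality, the union is connected and any $f-1$ of the cycles are linearly independent modulo $2$. Hence $f-1\le e-p+1$. Each edge of the union is covered at least twice, so
\[
\sum(\ell_i-2)\ge2e-2f\ge2p-4.
\]
Every vertex of $Z_1$ occurs in some family. Summing over the families and using Lemma \ref{lem:planar}, we obtain $\sum_{v\in U_1}(k_v-2)\ge2|Z_1|-O(\eta\alpha)$. This finishes Step 1, since $v$ has at least $k_v$ neighbours in $Z_1$.

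\smallskip
\emph{Step 2: only $O(\eta\alpha)$ vertices of $\widehat Z$ are outer.}

In the partition $(L,\widehat Z,U)$, move all outer vertices to $U$. The vertices left in $L$ are inner, so $(\ast)$ applies. An outer vertex of $L$ lies in a tetrahedron of $\Omega\setminus\Omega_0$, so the new cut is at distance $O(m\alpha)$ from $C$. The area has dropped by at least the weight of the outer vertices of $\widehat Z$, and \eqref{eq:good} gives the claim.

\smallskip
\emph{Step 3: pushing the cut towards $U$.}

Let $E$ consist of the outer vertices of $Z$, together with the ends in $L$ of the bridges whose midpoints are outer. By Step 2, $|E|=O(\eta\alpha)$. From here on, neighbours are taken in $K$. Every neighbour of an outer vertex of $U$ is either an outer vertex of $U$, or lies in $U_1\cup Z_1\cup E$.

Let $U_2$ be the set of outer vertices of $U$ with at least two neighbours in $Z_1$. If an outer vertex $v\in U$ has exactly one neighbour $z$ in $Z_1$, call $v$ a \emph{private neighbour} of $z$. Let $X$ be the set of those $z\in Z_1$ that have exactly one private neighbour $v$, and for which $q(zv)\le4$. Let $Y$ be the set of all other vertices of $Z_1$ that have a private neighbour.

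Define $C'=(L',Z',U')$ as follows. The set $U'$ consists of the outer vertices of $U$ that are not in $U_2$,
\[
Z'=U_1\cup U_2\cup Y\cup E,
\]
and $L'$ consists of all remaining vertices. The edges between $L'$ and $U'$ are exactly those joining the vertices of $X$ to their private neighbours. So $C'$ is a cut, and
\[
A(C')\le|U_1|+|U_2|+|Y|+\tfrac12|X|+O(\eta\alpha).
\]
A vertex whose class has changed lies in $Z$, is adjacent to $Z$, or is an inner vertex of $U$ with all its neighbours in $U$. In the last case its tetrahedra belong to $\Omega_0\setminus\Omega$. Thus $\dist(C,C')=O(m\alpha)$, and \eqref{eq:good} and \eqref{eq:weights} give
\begin{equation}\label{eq:push}
2|U_1|+2|U_2|+2|Y|+|X|\ge2|Z|+\sigma-O(\eta\alpha).
\end{equation}

\smallskip
\emph{Step 4: counting the edges between $Z$ and $U$.}

Suppose that $z\in Y$ has only one private neighbour $v$. Then $q(zv)\ge5$, and the link of $zv$ lies in $U\cup E$. So $a(z)\ge6$, unless $z$ is one of the $O(\eta\alpha)$ neighbours of $E$. Consequently, the total number of private neighbours is at least $|X|+2|Y|-p_U-O(\eta\alpha)$.

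There are also at least $2|U_2|$ edges between $Z_1$ and $U_2$, and by assumption at least $2|Z\setminus Z_1|$ edges between $Z\setminus Z_1$ and $U$. Adding the edges from Step 1, we get
\[
\sum_{z\in Z}a(z)\ge2|Z|+2|U_1|+2|U_2|+2|Y|+|X|-p_U-O(\eta\alpha).
\]
Now \eqref{eq:push} finishes the proof.
\end{proof}

The cut $C_0$ may have vertices with $a(z)\le1$. The next lemma deals with them, using the exact value of the degree bound.

\begin{lemma}\label{lem:seven}
The cut $C_0$ satisfies
\[
e(Z)+\sum_{z\in Z}a(z)+p_U\ge7|Z|-O(\eta\alpha),
\]
and the same holds with $b$ and $p_L$ in place of $a$ and $p_U$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to prove the first statement. For any cut put
\[
\Phi=e(Z)+\sum_{z\in Z}a(z),\qquad\Psi=\Phi+p_U-7|Z|.
\]
Starting from $C_0$, and as long as some $z\in Z$ has $a(z)\le1$, perform the appropriate one of the following steps. If $a(z)=1$, then $v$ denotes the neighbour of $z$ in $U$.
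\begin{enumerate}
\item If $a(z)=0$, move $z$ to $L$.
\item If $v$ is not free, move $z$ to $L$ and $v$ to $Z$. The bridge at $v$ disappears.
\item If $v$ is free and $q(zv)\le5$, move $z$ to $L$. The edge $zv$ becomes a bridge.
\item If $v$ is free and $q(zv)\ge6$, move $z$ to $L$ and $v$ to $Z$.
\end{enumerate}
Each step produces a cut. A step of type 1, 2 or 3 lowers the area by at least $\eta$, raises $\Phi$ by at most $13$, and raises $\Psi$ by at most $O(1)$.

A step of type 4 preserves the area and $|Z|$. Put $q=q(zv)$. Before the step, the link of $zv$ lies in $Z$, because $v$ has no neighbour in $L$ and $z$ has no other neighbour in $U$. So $\Phi$ loses at least $q+1$ edges at $z$. It gains only the edges from $v$ to $U$, of which there are at most $13-(q+1)$. Hence $\Phi$ changes by at most
\[
11-2q\le-1.
\]
Meanwhile $p_U$ grows by at most $1$, as no vertex gains a neighbour in $U$. Thus $\Psi$ does not increase.

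Suppose that we have made $t$ steps of types 1--3 and $t'$ steps of type 4. As $\Phi$ starts at no more than $13\alpha$ and stays non-negative, $t'\le13\alpha+13t$. The distance from $C_0$ is therefore at most $2(t+t')\le26\alpha+28t$. By \eqref{eq:min},
\[
\eta t\le\eta^2(26\alpha+28t),
\]
so $t\le40\eta\alpha$ and the distance is at most $40\alpha$. It follows that the process stops at a good cut with $a(z)\ge2$ for all $z\in Z$. For this cut, Lemmas \ref{lem:inside} and \ref{lem:leaving} add up to $\Psi\ge-O(\eta\alpha)$. During the process $\Psi$ has grown by at most $O(t)=O(\eta\alpha)$, so the same estimate holds for $C_0$.
\end{proof}

\medskip
\noindent{\bf The contradiction}
\medskip

From now on $(L,Z,U)$ is the cut $C_0$, and $n=|Z|$. Recall that $0<\alpha\le14n$.

Call $z\in Z$ \emph{lopsided} if $a(z)\ge6$ or $b(z)\ge6$. These two inequalities cannot hold together. If they did, then $d(z)\le1$. As the graph of the link of $z$ is $2$-connected, it would contain a bridge $uv$. The fourth vertices of the two tetrahedra on $zuv$ would then be two neighbours of $z$ in $Z$, which is impossible.

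Adding the two inequalities of Lemma \ref{lem:seven} gives
\[
13n+p_U+p_L\ge\sum_{z\in Z}\deg z+p_U+p_L\ge14n-O(\eta n).
\]
So \emph{all but $O(\eta n)$ vertices of $Z$ are lopsided.}

Define the \emph{curvature} of $z\in Z$ as
\[
\kappa(z)=6-d(z)-\sum_e\frac{2(q(e)-3)}{q(e)},
\]
where $e$ runs over the bridges whose link contains $z$. Then $|\kappa(z)|=O(1)$, and by Lemma \ref{lem:inside},
\begin{equation}\label{eq:curv}
\sum_{z\in Z}\kappa(z)=6n-2e(Z)-2\sigma\le O(\eta n).
\end{equation}

Call $z\in Z$ \emph{$L$-tight} if $d(z)=6$, $b(z)=1$, and the neighbour of $z$ in $L$ is free. Define \emph{$U$-tight} symmetrically, and call $z$ \emph{tight} if it has either property. A tight vertex is not in the link of any bridge, so its curvature is $0$.

\begin{lemma}\label{lem:curvature}
A lopsided vertex that is not tight has curvature at least $\frac15$.
\end{lemma}

\begin{proof}
We may assume that $a(z)\ge6$, so $d(z)\le7-b(z)$. Assign two numbers to each neighbour $u\in L$ of $z$, according to the valence of the bridge at $u$:
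\[
\begin{array}{c|cccc}
 &u\text{ free}&q=3&q=4&q=5\\ \hline
\lambda(u)&1&1&1/2&1/5\\
\mu(u)&1&1/2-\eta&1/2-\eta&\eta
\end{array}
\]
The bridges whose link contains $z$ have different ends in $L$, and these ends are adjacent to $z$. Therefore $\kappa(z)\ge\sum_u\lambda(u)-1$.

Moving $z$ to $U$ and all its neighbours in $L$ to $Z$ gives a cut, and changes the area by $\sum_u\mu(u)-1$. By \eqref{eq:min}, $\sum_u\mu(u)\ge1-14\delta>1-\eta$.

If no $u$ is free, this inequality forces $b(z)\ge3$, with at least two of the vertices $u$ lying on bridges of valence at most $4$. Then $\sum_u\lambda(u)\ge\frac65$. The same bound holds if some $u$ is free and $b(z)\ge2$. In the remaining case, $b(z)=1$ and $u$ is free. As $z$ is not tight, $d(z)\le5$ and $\kappa(z)=6-d(z)\ge1$.
\end{proof}

Together with \eqref{eq:curv}, this shows that \emph{all but $O(\eta n)$ vertices of $Z$ are tight.}

\begin{lemma}\label{lem:tight}
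Every tight vertex has a neighbour in $Z$ that is not tight.
\end{lemma}

\begin{proof}
Let $z$ be $L$-tight, with neighbour $u\in L$. If $q(zu)\le5$, then moving $z$ to $U$ turns $zu$ into a bridge and lowers the area by at least $\eta>\delta$, contrary to \eqref{eq:min}. So $q(zu)\ge6$. The link of $zu$ lies in $Z$, so it is a cycle through all six neighbours of $z$ in $Z$.

If one of these neighbours, say $z'$, were also $L$-tight, its only neighbour in $L$ would be $u$. Moving $z$ and $z'$ to $U$ and $u$ to $Z$ would then lower the area by $1$, again contrary to \eqref{eq:min}. Thus no two $L$-tight vertices are adjacent, and by symmetry no two $U$-tight vertices are adjacent. We have also seen that every tight vertex lies in a triangle inside $Z$. The three vertices of such a triangle cannot all be tight.
\end{proof}

By Lemma \ref{lem:tight}, at least $n/14$ vertices of $Z$ are not tight. Hence $n/14\le O(\eta n)$. Since $n>0$ and the implied constant is absolute, this is false when $s=1/\eta$ is large enough. Theorem \ref{thm:graph} is proved.\hfill$\square$

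\section{Concluding remarks}

The number $14$ cannot be increased in Theorem \ref{thm:neighbours}, because of the truncated octahedra, or in Theorem \ref{thm:aspherical}, because of the K\"uhnel--Lassmann torus. Neither hypothesis of Theorem \ref{thm:graph} can be dropped. The boundary of the $4$-simplex satisfies (i). The infinite cyclic cover of the $10$-vertex triangulation of $S^2\times S^1$ (see \cite{lu}) satisfies (ii) and has all degrees at most $9$.

\begin{remark}
Suppose that $\R^3$ is covered by closed balls of bounded radii, with boundedly many centres in each unit ball. The three-dimensional cells of their power diagram form a normal face-to-face tiling, and each cell lies in its own ball. So by Theorem \ref{thm:neighbours}, one of the balls meets at least $14$ others.
\end{remark}

The face-to-face assumption enters only through Lemma \ref{lem:dual}. The lower bounds therefore hold for every tiling that satisfies the conclusion of that lemma. We do not know whether they hold for tiles of arbitrary shape, such as linked solid tori or tiles that share several separate faces. Our argument also does not cover colourings in which two tiles of one colour may be at distance at most $1$, so it gives no new bound on $\chi(\R^3)$ itself.

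Finally, large $2$-spheres need more colours in a nice tiling than the plane does \cite{a}. It would be interesting to decide whether large $3$-spheres need more than $15$.

\end{document}
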